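\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}

\title{Counting the modes of Gaussian kernel density estimators without normal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geshkovski, Rigollet and Sun showed that a Gaussian kernel density estimator with bandwidth $\beta^{-1/2}$, built from $n$ standard normal samples, has $\Theta(\sqrt{\beta\log\beta})$ modes on average when $n^c\lesssim\beta\lesssim n^{2-c}$, and that almost all of them lie in two explicit intervals. We give a short, self-contained proof of both statements. The upper bounds come from integrating out one sample and splitting the others into three independent blocks. The lower bound comes from one negative correlation. No central limit theorem or Edgeworth expansion is used.
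\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setup and main result}

Let $X_1,\dots,X_n$ be independent standard normal variables, and let $\varphi$ be their density. For $\beta>0$, the Gaussian kernel density estimator (KDE) with bandwidth $h=\beta^{-1/2}$ is
\[
\wh P_n(t)=\frac1{nh}\sum_{i=1}^n\varphi\Big(\frac{t-X_i}{h}\Big),\qquad t\in\R .
\]
We write $N(J)$ for the number of modes, or local maxima, of $\wh P_n$ in a set $J\subset\R$.

For a fixed bounded interval $J$, the order of $\E N(J)$ was found by Mammen \cite{Mam95}; see also \cite{MMF92,KM97}. On the whole line the tails of the sample change the answer, which is due to Geshkovski, Rigollet and Sun \cite{GRS24}. To state it, set
\[
a=\sqrt{(2\log n-3\log\beta)_+}\,,\qquad b=\sqrt{2\log n-\log\beta}\,.
\]

\begin{theorem}[{\cite[Theorem 1.2]{GRS24}}]\label{thm:main}
Fix $c>0$ and assume $n^c\lesssim\beta\lesssim n^{2-c}$. As $n\to\infty$, the following hold.
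\begin{enumerate}
\item $\E N(\R)=\Theta(\sqrt{\beta\log\beta})$.
\item The expected number of modes $t$ with $t^2\notin[2\log n-3\log\beta,\,2\log n-\log\beta]$ is $O(\sqrt\beta)$, and in particular $o(\sqrt{\beta\log\beta})$. The other modes lie in the intervals $[-b,-a]$ and $[a,b]$, which have length $\Theta(\sqrt{\log\beta})$.
\end{enumerate}
\end{theorem}

In \cite{GRS24}, Point 2 is stated with the little-$o$ and proved with a rate that exceeds $\sqrt\beta$ by an arbitrarily slowly growing factor. The contribution of this note is a new proof of the theorem.

\subsection{Motivation}

Mode counts appear in tests of multimodality \cite{MMF92} and in clustering. In \cite{GRS24} they serve as a model for the number of metastable clusters in self-attention dynamics. Our interest is in how little is needed to obtain their order.

The proof in \cite{GRS24}, the only earlier one we know, evaluates the Kac--Rice formula and therefore works with the joint density of $(\wh P_n'(t),\wh P_n''(t))$. A stationary phase argument shows that this density exists and is continuous. It is then compared with a Gaussian density through a two-dimensional Edgeworth expansion, whose remainder must be tracked in $\beta$ and $t$. The comparison fails in the tails, where a result from scale-space theory \cite{CW03} is used instead. The argument below needs none of these steps.

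Two related problems have been treated by other methods. Bierm\'e and Desolneux \cite{BD12} use Fourier analysis to study crossings and local extrema of shot noise, the stationary Poisson analogue of a KDE. Han, Shen and Wu \cite{HSW26} combine a Jensen-type bound with small-ball estimates to count critical points of a Gaussian mixture with data-dependent weights.

\subsection{Sketch of the proof}\label{sec:sketch}

The hypothesis of Theorem~\ref{thm:main} is in force from now on. It gives $b^2\asymp\log n\asymp\log\beta$. Since $b^2-a^2=\min(b^2,2\log\beta)$, we obtain
\begin{equation}\label{eq:regime}
b-a\asymp b\asymp\sqrt{\log\beta},\qquad hb\to0,\qquad hb^2\to0,\qquad \log n\lesssim\sqrt\beta .
\end{equation}
The theorem is an immediate consequence of \eqref{eq:regime} and the next two statements.

\begin{proposition}\label{prop:upper}
We have $\E N([-b,b])\lesssim\sqrt{\beta\log\beta}$. Moreover, $\E N((-a,a))\lesssim\sqrt\beta$ and $\E N(\R\setminus[-b,b])\lesssim\sqrt\beta$.
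\end{proposition}

\begin{proposition}\label{prop:lower}
We have $\E N([a,b])\gtrsim\sqrt{\beta\log\beta}$.
\end{proposition}

Two quantities govern the proof, both identified in \cite{GRS24}:
\begin{equation}\label{eq:lambda}
\lambda(t)=nh\varphi(t)=\frac{e^{(b^2-t^2)/2}}{\sqrt{2\pi}},\qquad R(t)=h|t|\sqrt{\lambda(t)} .
\end{equation}
Up to constants, on $[-b,b]$ the first is the mean number of samples within one bandwidth of $t$, and the second is the signal-to-noise ratio of $\wh P_n'(t)$.

For Proposition~\ref{prop:upper}, we must bound the average slope of $-\wh P_n'$ at its upcrossings of zero. A sample contributes positive slope only when it is within $h$ of $t$. On that range, its contribution to $\wh P_n'(t)$ is a monotone function of its position, and the slope is exactly the Jacobian. Integrating out this sample shows that the density of modes is essentially at most the density $n\varphi$ of samples. This settles the tails.

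Inside $[-b,b]$, we run the same integration with a weight. What remains is an expectation of the form $\E[|T|\one\{|S|\le2\}]$, for two sums $S,T$ over the other samples. An elementary inequality bounds it by a constant times $\|T\|_2/\|S\|_2$. The resulting density of modes is $O(\sqrt\beta/(1+R))$, up to a term of total mass $O(\log n)$. This single estimate covers both the belts $a\le|t|\le b$ and the region between them.

For Proposition~\ref{prop:lower}, we note that where $R$ is small, $\wh P_n'(t)$ and $\wh P_n'(t+2h)$ are negatively correlated. A fourth moment bound then shows that their signs differ with probability bounded away from zero.

Several of these devices are classical. Lemma~\ref{lem:count} is the easy half of Kac's counting formula \cite{Kac43}. Averaging over one variable in which the quantity of interest is monotone is the idea of Wegner's estimate \cite{Weg81}. Lemma~\ref{lem:ball} is a standard anti-concentration bound, and its proof adapts the concentration argument of Stein's method \cite[Chapter 3]{CGS11}. Reserving an independent block of a sum for smoothing is common in local limit theory, and the lower bound is of Paley--Zygmund type. All of these steps are proved below.

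\subsection{Notation}

We write $x_+=\max(x,0)$ and $\|Y\|_p=(\E|Y|^p)^{1/p}$. The relation $A\lesssim B$ means $A\le CB$ for large $n$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Implied constants may depend on $c$ and on the constants in the hypothesis on $\beta$. All constants and $o(1)$ terms are uniform in $t$ over the stated range. When $t$ is fixed, we omit it from the notation.

\section{A one-sided Kac--Rice bound}

\subsection{The derivative and its moments}

Let $g(u)=ue^{-u^2/2}$, so that $g'(u)=(1-u^2)e^{-u^2/2}$. Both $|g|$ and $|g'|$ are at most $1$, and $g'_+:=(g')_+$ is supported on $[-1,1]$. With $U_i=(t-X_i)/h$, define
\[
F(t)=\sum_{i=1}^n g(U_i),\qquad D(t)=\sum_{i=1}^n g'(U_i),\qquad \Gamma(t)=\sum_{i=1}^n g'_+(U_i).
\]
Then
\begin{equation}\label{eq:basic}
F=-\sqrt{2\pi}\,nh^2\,\wh P_n',\qquad D=hF',\qquad D_+\le\Gamma .
\end{equation}
We write $\wt F,\wt D,\wt\Gamma$ for the same sums taken over $i\le n-1$. Each $U_i$ has density
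\begin{equation}\label{eq:density}
h\varphi(t-hu)=h\varphi(t)\,e^{htu-h^2u^2/2},\qquad u\in\R .
\end{equation}
The following moment estimates are routine, and are checked in Section~\ref{sec:moments}.

\begin{lemma}\label{lem:moments}
Let $\psi$ be a fixed function with $\int|\psi(u)|e^{|u|}\diff u<\infty$. Uniformly in $|t|\le b$,
\begin{equation}\label{eq:local}
n\,\E\psi(U_1)=\lambda\Big(\int_\R\psi+o(1)\Big).
\end{equation}
On the same range, $\E\Gamma$, $\Var F$, $\Var D$ and $\Var\Gamma$ are all $\asymp\lambda$, and
\[
|\E F|\asymp h|t|\lambda=R\sqrt\lambda,\qquad |\E D|\lesssim h^2(1+t^2)\lambda .
\]
\end{lemma}

\subsection{Counting modes}

With $\eps$ ranging over $\{1,\frac12,\frac13,\dots\}$, put
\[
\rho(t)=\sup_\eps\ \frac1{2\eps h}\,\E\big[D(t)_+\,\one\{|F(t)|\le\eps\}\big].
\]

\begin{lemma}\label{lem:count}
For every open set $J\subset\R$, we have $\E N(J)\le\int_J\rho(t)\diff t$.
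\end{lemma}

\begin{proof}
The function $\wh P_n$ is real analytic and nonconstant. Near a mode $t_0$, therefore, $F(t)=\alpha(t-t_0)^k+\cdots$ with $\alpha>0$ and $k$ odd. So $F$ increases strictly through $0$ on a small neighborhood of $t_0$. Once $\eps$ is small, this neighborhood contributes $2\eps$ to $\int (F')_+\one\{|F|\le\eps\}$. Choosing disjoint neighborhoods for any finite set of modes in $J$, we get
\[
N(J)\le\liminf_{\eps\to0}\frac1{2\eps}\int_J F'(t)_+\,\one\{|F(t)|\le\eps\}\diff t .
\]
Take expectations, and apply Fatou's lemma and Tonelli's theorem.
\end{proof}

\subsection{Integrating out one sample}

\begin{lemma}\label{lem:one}
Fix $t\in\R$ and $0<\eps\le1$. Suppose $0\le W\le\wt W$, where $W$ is a symmetric function of $X_1,\dots,X_n$ and $\wt W$ is a function of $X_1,\dots,X_{n-1}$. Then
\[
\frac1{2\eps h}\,\E\big[\Gamma W\,\one\{|F|\le\eps\}\big]\le n\varphi(t)e^{h|t|}\;\E\big[\wt W\,\one\{|\wt F|\le2\}\big].
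\]
In particular, for every $t\in\R$,
\begin{equation}\label{eq:crude}
\rho(t)\le n\varphi(t)e^{h|t|}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, the $n$ terms of $\Gamma$ contribute equally. Hence
\[
\E\big[\Gamma W\,\one\{|F|\le\eps\}\big]\le n\,\E\big[\wt W\,g'_+(U_n)\,\one\{|\wt F+g(U_n)|\le\eps\}\big].
\]
Condition on $X_1,\dots,X_{n-1}$. By \eqref{eq:density}, the density of $U_n$ is at most $h\varphi(t)e^{h|t|}$ on $[-1,1]$. Since $g$ is increasing there and $|g|\le1$, the substitution $v=g(u)$ gives
\[
\int_{-1}^1 g'(u)\,\one\{|\wt F+g(u)|\le\eps\}\diff u\le2\eps\,\one\{|\wt F|\le2\}.
\]
This proves the first claim. For \eqref{eq:crude}, take $W=\wt W=1$ and use $D_+\le\Gamma$.
\end{proof}

\section{Leveraging independence}

The bound \eqref{eq:crude} is wasteful when many samples lie near $t$. In that case $\wt F$ is spread out, and the event $\{|\wt F|\le2\}$ is unlikely. This section quantifies the gain.

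\subsection{A weighted small-ball inequality}

\begin{lemma}\label{lem:ball}
Let $\xi_1,\xi_2,\dots$ be iid, with $|\xi_i|\le1$ and variance $v>0$. For $x\in\R$ and $k\ge0$, the sum $Z_k=x+\xi_1+\dots+\xi_k$ satisfies
\[
\PP(|Z_k|\le2)\le\frac3{\sqrt{(k+1)v}} .
\]
\end{lemma}

\begin{proof}
Let $H(y)=\max(-3,\min(y,3))$. For fixed $r$, the covariance of $\xi_{k+1}$ and $H(r+\xi_{k+1})$ is nonnegative, because $H$ is nondecreasing. It equals $v$ when $|r|\le2$. Conditioning on $Z_k$, and then using the symmetry of the summands, we find
\begin{align*}
v\,\PP(|Z_k|\le2)&\le\E\big[(\xi_{k+1}-\E\xi_{k+1})H(Z_{k+1})\big]\\
&=\frac{\E\big[(Z_{k+1}-\E Z_{k+1})H(Z_{k+1})\big]}{k+1}\le\frac{3\sqrt{(k+1)v}}{k+1}.\qedhere
\end{align*}
\end{proof}

The next lemma inserts a weight that may depend on all the summands, and also gains from a large mean.

\begin{lemma}\label{lem:weighted}
Let $(\xi_i,\eta_i)_{i\le m}$ be iid pairs with $|\xi_i|\le1$ and $\E\eta_i^2<\infty$. Let $S=\sum_i\xi_i$ and $T=\sum_i\eta_i$, and suppose $\sigma=\sqrt{\Var S}>0$. Then
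\[
\E\big[|T|\,\one\{|S|\le2\}\big]\le\frac{117\,\|T\|_2}{\sigma+|\E S|}.
\]
\end{lemma}

\begin{proof}
Split the indices into three blocks, each of size at least $\lfloor m/3\rfloor$. Let $S_j,T_j$ be the sums over block $j$. Then $\|T_j\|_2\le\|T\|_2$, since the variance and the squared mean both grow with the number of summands. By Lemma~\ref{lem:ball},
\[
\sup_{x\in\R}\PP(|x+S_j|\le2)\le Q:=\min(1,6/\sigma),\qquad j=1,2,3 .
\]
Put $V_k=\sigma+1+|S_k-\E S_k|$, so that $\|V_k\|_2\le2\sigma+1$. On the event $\{|S|\le2\}$, the triangle inequality gives $\sigma+|\E S|\le V_1+V_2+V_3$. Therefore
\[
(\sigma+|\E S|)\;\E\big[|T|\,\one\{|S|\le2\}\big]\le\sum_{j,k=1}^3\E\big[|T_j|\,V_k\,\one\{|S|\le2\}\big].
\]
Each product $|T_j|V_k$ involves at most two blocks. Integrating first over a block that it does not involve, we bound each of the nine terms by
\[
Q\,\E\big[|T_j|V_k\big]\le Q\,(2\sigma+1)\,\|T\|_2\le13\,\|T\|_2 .\qedhere
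\]
\end{proof}

\subsection{Bounding the density of modes}

\begin{lemma}\label{lem:bulk}
Uniformly in $|t|\le b$,
\[
\rho(t)\lesssim\frac{\sqrt\beta}{1+R(t)}+\frac{1+t^2}{|t|+1/n}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=\E\Gamma$ and $W=|D|+|\Gamma-\gamma|$. Since $0\le D_+\le\Gamma$,
\[
\gamma D_+=\Gamma D_++(\gamma-\Gamma)D_+\le\Gamma W .
\]
The weight $W$ is symmetric in the samples. As $|g'|\le1$, it is at most
\[
\wt W=2+|\wt D|+|\wt\Gamma-\E\wt\Gamma| .
\]
We have $\gamma\asymp\lambda=nh\varphi(t)$ and $h|t|\le1$, so Lemma~\ref{lem:one} yields
\[
\rho(t)\le\frac{n\varphi(t)e^{h|t|}}{\gamma}\,\E\big[\wt W\,\one\{|\wt F|\le2\}\big]\lesssim\frac1h\,\E\big[\wt W\,\one\{|\wt F|\le2\}\big].
\]
Apply Lemma~\ref{lem:weighted} with $m=n-1$ and $\xi_i=g(U_i)$ to each of the three terms of $\wt W$. That is, take $\eta_i$ to be $2/(n-1)$, then $g'(U_i)$, then $g'_+(U_i)-\E g'_+(U_i)$. Removing one sample multiplies means and variances by $1-1/n$, and $\lambda\gtrsim1$ for $|t|\le b$. Thus Lemma~\ref{lem:moments} gives
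\begin{align*}
\rho(t)\lesssim\frac1h\cdot\frac{2+\|\wt D\|_2+(\Var\wt\Gamma)^{1/2}}{(\Var\wt F)^{1/2}+|\E\wt F|}
&\lesssim\frac1h\cdot\frac{\sqrt\lambda+h^2(1+t^2)\lambda}{\sqrt\lambda+h|t|\lambda}\\
&=\frac{\sqrt\beta}{1+R}+\frac{1+t^2}{|t|+1/(h\sqrt\lambda)} .
\end{align*}
Finally, $h\sqrt\lambda\le n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to prove the two propositions of Section~\ref{sec:sketch}.

\subsection{Proof of Proposition~\ref{prop:upper}}

We integrate the bounds on $\rho$ and apply Lemma~\ref{lem:count}. The second term in Lemma~\ref{lem:bulk} has small total mass:
\[
\int_{-b}^b\frac{1+t^2}{|t|+1/n}\diff t\le2\log(1+nb)+b^2\lesssim\log n\lesssim\sqrt\beta .
\]
The first term is at most $\sqrt\beta$, and the points $\pm b$ account for at most two modes. Hence $\E N([-b,b])\lesssim b\sqrt\beta\asymp\sqrt{\beta\log\beta}$.

The interval $(-a,a)$ is empty unless $a>0$. In that case $nh^3=e^{a^2/2}$, so for $1\le|t|\le a$,
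\[
R(t)\asymp|t|\,e^{(a^2-t^2)/4}\ge e^{(a-|t|)^2/4}.
\]
It follows that
\[
\E N((-a,a))\lesssim\sqrt\beta\,\Big(1+\int_0^\infty e^{-s^2/4}\diff s\Big)\lesssim\sqrt\beta .
\]

Outside $[-b,b]$ we use \eqref{eq:crude}. Since $\varphi(t)e^{ht}=e^{h^2/2}\varphi(t-h)$ and $\PP(X_1>s)\le e^{-s^2/2}$ for $s\ge0$,
\[
\E N(\R\setminus[-b,b])\le2n\,e^{h^2/2}\,\PP(X_1>b-h)\le2n\,e^{-b^2/2+hb}=2e^{hb}\sqrt\beta\lesssim\sqrt\beta .\eqno\square
\]

\begin{remark}
The tail estimate in \cite[Section 4.2]{GRS24} rests on a pathwise claim, that a half-line $(s,\infty)$ with $s>0$ contains no more modes than there are samples in $[s,\infty)$. That claim needs a correction. For $\beta=1$, $X_1=1$ and $X_2=11$, there are two modes, and both exceed $1$ because $\wh P_2'>0$ on $(-\infty,1]$. For $s$ slightly above $1$, the half-line holds two modes and one sample. Only a bound in expectation is required, and \eqref{eq:crude} supplies it.
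\end{remark}

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $\ell=(b-a)/4$ and $L=[b-\ell,b]\subset[a,b]$. For $t\in L$,
\[
b^2-t^2\le2b\ell\le\tfrac12(b^2-a^2)\le\log\beta .
\]
So $1\lesssim\lambda(t)\le\sqrt\beta$ by \eqref{eq:lambda}, and $R(t)^2\le hb^2\to0$. By Lemma~\ref{lem:moments}, $\E F(t)=o(\sqrt{\lambda(t)})$ on $L$. The centered summands of $F$ are independent and bounded by $2$, so
\[
\E(F-\E F)^4\le4\Var F+3(\Var F)^2\lesssim\lambda^2 .
\]
Hence $\|F(t)\|_4\lesssim\sqrt{\lambda(t)}$ on $L$.

Now suppose that $t$ and $t'=t+2h$ both lie in $L$. Write $\lambda=\lambda(t)$, and note that $\lambda(t')\asymp\lambda$ because $hb\to0$. We have $F(t')=\sum_ig(U_i+2)$, and the substitution $v=u+1$ gives
\[
\int_\R g(u)g(u+2)\diff u=\int_\R(v^2-1)e^{-v^2-1}\diff v=-\frac{\sqrt\pi}{2e}.
\]
By independence and \eqref{eq:local},
\begin{align*}
\E[F(t)F(t')]&=n\,\E\big[g(U_1)g(U_1+2)\big]+\Big(1-\frac1n\Big)\,\E F(t)\,\E F(t')\\
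&=-\Big(\frac{\sqrt\pi}{2e}+o(1)\Big)\lambda .
\end{align*}
Let $A$ be the event that $F(t)F(t')<0$. H\"older's inequality gives
\[
\lambda\lesssim-\E[F(t)F(t')]\le\E\big[|F(t)F(t')|\,\one_A\big]\le\|F(t)\|_4\,\|F(t')\|_4\,\PP(A)^{1/2}\lesssim\lambda\,\PP(A)^{1/2},
\]
and therefore $\PP(A)\gtrsim1$.

Place $\lfloor\ell/(2h)\rfloor\asymp\sqrt{\beta\log\beta}$ consecutive intervals of length $2h$ in $L$. Let $Z$ count those on which $F$ has opposite signs at the two ends, so that $\E Z\gtrsim\sqrt{\beta\log\beta}$. Each interval counted by $Z$ has a local extremum of $\wh P_n$ in its interior. Between any two local minima there is a local maximum. Thus $N(L)\ge(Z-1)/2$, and the proposition follows.\hfill$\square$

\section{Additional proofs}\label{sec:moments}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
By \eqref{eq:density},
\[
n\,\E\psi(U_1)=\lambda\int_\R\psi(u)\,e^{htu-h^2u^2/2}\diff u .
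\]
Since $hb\to0$, the exponential factor is eventually at most $e^{|u|}$. For each $u$, it tends to $1$ uniformly in $|t|\le b$. Dominated convergence gives \eqref{eq:local}, and the choice $\psi=g'_+$ gives $\E\Gamma\asymp\lambda$.

For $\psi\in\{g,g',g'_+\}$, apply \eqref{eq:local} to $\psi$ and to $\psi^2$. As $\lambda/n\le h\to0$,
\[
n\Var\psi(U_1)=n\,\E\psi(U_1)^2-\frac{(n\,\E\psi(U_1))^2}{n}=\lambda\Big(\int_\R\psi^2+o(1)\Big).
\]
This gives the three variances.

Finally, $\E\wh P_n$ is the density of $N(0,s^2)$ with $s^2=1+h^2$. Differentiating it and using \eqref{eq:basic}, we get
\[
\E F=\frac{nh^2}{s^3}\,t\,e^{-t^2/(2s^2)},\qquad \E D=\frac{nh^3}{s^3}\Big(1-\frac{t^2}{s^2}\Big)e^{-t^2/(2s^2)} .
\]
Here $s\to1$, and $e^{-t^2/(2s^2)}\asymp\varphi(t)$ for $|t|\le b$ because $hb\to0$. The last two estimates follow.
\end{proof}

\section{Concluding remarks}

The order and the location of the modes are determined by moments of order at most four, together with the monotonicity of $g$ on $[-1,1]$. The polynomial bounds on $\beta$ play little role. Apart from evaluating $b-a$, we used only that $hb^2\to0$, $\log n\lesssim\sqrt\beta$ and $b-a\gtrsim1$. These hold throughout the wider range $e^{\sqrt{\log n}}\le\beta\le n^2/2$. Integrating Lemma~\ref{lem:bulk} separately over $|t|<a$ and $a<|t|<b$, the same proof then gives $\E N(\R)\asymp(b-a)\sqrt\beta$.

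The method loses constant factors, so it does not identify the leading constant in Theorem~\ref{thm:main}. We have also not addressed the high-probability and higher-dimensional questions raised in \cite{GRS24}.

\begin{thebibliography}{MMF92}

\bibitem[BD12]{BD12}
H.~Bierm\'e and A.~Desolneux.
Crossings of smooth shot noise processes.
\emph{Ann. Appl. Probab.}, 22(6):2240--2281, 2012.

\bibitem[CGS11]{CGS11}
L.~H.~Y. Chen, L.~Goldstein, and Q.-M. Shao.
\emph{Normal Approximation by Stein's Method}.
Springer, 2011.

\bibitem[CW03]{CW03}
M.~\'A. Carreira-Perpi\~n\'an and C.~K.~I. Williams.
On the number of modes of a Gaussian mixture.
In \emph{International Conference on Scale-Space Theories in Computer Vision}, pages 625--640. Springer, 2003.

\bibitem[GRS24]{GRS24}
B.~Geshkovski, P.~Rigollet, and Y.~Sun.
On the number of modes of Gaussian kernel density estimators.
arXiv:2412.09080, 2024.

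\bibitem[HSW26]{HSW26}
Y.~Han, Y.~Shen, and Y.~Wu.
Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions.
arXiv:2610.40566, 2026.

\bibitem[Kac43]{Kac43}
M.~Kac.
On the average number of real roots of a random algebraic equation.
\emph{Bull. Amer. Math. Soc.}, 49:314--320, 1943.

\bibitem[KM97]{KM97}
V.~Konakov and E.~Mammen.
The shape of kernel density estimates in higher dimensions.
\emph{Math. Methods Statist.}, 6(4):440--464, 1997.

\bibitem[Mam95]{Mam95}
E.~Mammen.
On qualitative smoothness of kernel density estimates.
\emph{Statistics}, 26(3):253--267, 1995.

\bibitem[MMF92]{MMF92}
E.~Mammen, J.~S. Marron, and N.~I. Fisher.
Some asymptotics for multimodality tests based on kernel density estimates.
\emph{Probab. Theory Related Fields}, 91(1):115--132, 1992.

\bibitem[Weg81]{Weg81}
F.~Wegner.
Bounds on the density of states in disordered systems.
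\emph{Z. Phys. B}, 44:9--15, 1981.

\end{thebibliography}

\end{document}
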